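\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{\bf Sharp Stability and Non-uniqueness for an Inverse Source Problem for Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
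\maketitle

\begin{abstract}
We study the determination of $f$ in the source $f(x)R(x,t)$ of a hyperbolic equation with time-dependent principal part. Under pseudoconvexity we prove local H\"older and global Lipschitz stability for $H^2$ solutions, using only positive times and one time derivative of the coefficients. For the Dirichlet problem the estimate is two-sided, so its norms are optimal. We then show that pseudoconvexity cannot be removed. For every smooth operator, local uniqueness at a boundary point fails for some smooth $R$ with $R(\cdot,0)=1$ as soon as one tangent ray bends strictly into the domain. Even for the ordinary wave equation, observed for all time, the geometric control condition does not imply uniqueness.

\medskip
\noindent{\bf Keywords } Inverse source problem, Hyperbolic equation, Carleman estimate, Lipschitz stability, Non-uniqueness
\end{abstract}

\section{Introduction}

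Let $\Om$ be a bounded $C^2$ domain in $\R^n$ with outward unit normal $\nu$, and put $Q:=\Om\times(0,T)$. We consider
\begin{equation}\label{eq-u}
\begin{cases}
Pu:=(\pa_t^2-\cA(t))u=f(x)R(x,t) & \mbox{in }Q,\\
u=\pa_tu=0 & \mbox{in }\Om\times\{0\},
\end{cases}
\end{equation}
where
\[
\cA(t)u:=\sum_{i,j=1}^na_{ij}(x,t)\pa_i\pa_ju+b(x,t)\cdot\nb u+c(x,t)u.
\]
All these functions are real-valued, and $a=(a_{ij})$ is symmetric and positive definite on $\ov Q$.

\begin{prob}\label{prob}
Let $R$ be known, with $|R(\cdot,0)|\ge r_0>0$. Determine $f$ from

{\bf Case (I).} the Cauchy data of $u$ on $\Ga\times(0,T)$, where $\Ga\subset\pa\Om$, or

{\bf Case (II).} the values of $u$ in $\om\times(0,T)$, where $\om\subset\Om$.
\end{prob}

The basic method for this problem is due to Bukhgeim and Klibanov \cite{BK}, and it requires a Carleman estimate. For time-independent principal parts it gives Lipschitz stability in the natural norms; see Yamamoto \cite{Y99} and Imanuvilov and Yamamoto \cite{IYa,IYb}. Huang, Imanuvilov and Yamamoto \cite{HIY} gave a simplified argument. Stefanov and Uhlmann \cite{SU} obtained the sharp observation time in the presence of a strictly convex foliation. An observability inequality alone gives stability up to a finite-dimensional kernel, as in the generic well-posedness result of Puel and Yamamoto \cite{PY}.

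When $a$ depends on $t$, differentiating the equation in time produces a second order term. Jiang, Liu and Yamamoto \cite{JLY} overcame this by differentiating twice. Assuming a Carleman estimate, they proved local H\"older stability from data on $(-T,T)$. Their data norm contains four time derivatives of $u$, and they need an a priori bound on derivatives of third order. Global Lipschitz stability for time-dependent principal parts was later obtained by Takase \cite{T}, so the Lipschitz rate by itself is not new. As we recall it, his estimate also uses the second differentiation and data on $(-T,T)$. Filippas and Oksanen \cite{FO} recently proved Lipschitz stability for a different Lorentzian problem, in which a family of waves is measured.

This paper has two aims. The first is to remove the loss of derivatives. Theorem \ref{thm-stab} gives, for time-dependent principal parts and data on $(0,T)$, the estimates known in the time-independent case. In particular, $\|f\|_{L^2(\Om)}$ is equivalent to $\|\pa_t\pa_\nu u\|_{L^2(\Ga\times(0,T))}$ for the Dirichlet problem.

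The second is to decide whether the Carleman hypothesis is needed. For the wave equation with $R\equiv1$, any observation region gives uniqueness for large $T$ by Holmgren's theorem, and the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} gives Lipschitz stability. One would like to have both statements for general $R$. Theorem \ref{thm-glob} shows that both are false. Theorem \ref{thm-loc} shows that pseudoconvexity is the exact condition for local uniqueness, apart from the borderline case. We know of no earlier counterexamples of this kind. The idea of gluing waves of increasing frequency in shrinking layers comes from counterexamples to unique continuation, such as those of Kumano-go \cite{Ku} and Alinhac and Baouendi \cite{AB}. There the operator is modified by a lower order term. Here the operator is prescribed, and every error must be divisible by one real function of $x$ alone.

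Section \ref{sec-main} states the results. Section \ref{sec-stab} proves stability, and Section \ref{sec-non} constructs the counterexamples. Section \ref{sec-con} lists what remains open. The appendices prove the key Carleman estimate and a lemma on the forward problem.

\section{Preliminaries and Main Results}\label{sec-main}

Throughout we assume
\begin{equation}\label{eq-reg}
a\in C^1(\ov Q),\quad b,c\in W^{1,\infty}(0,T;L^\infty(\Om)),\quad R\in H^1(0,T;L^\infty(\Om)),\quad|R(\cdot,0)|\ge r_0>0.
\end{equation}
We write $\nb=\nb_x$ and
\[
Lv:=\dv(a\nb v)-\pa_t^2v,\qquad p(x,t;\zeta):=a(x,t)\xi\cdot\xi-\tau^2,\quad\zeta=(\xi,\tau).
\]
The Hamilton field of $p$ is $H_p:=\nb_\zeta p\cdot\nb_{x,t}-\nb_{x,t}p\cdot\nb_\zeta$.

Fix a compact set $\Ga_0\subset\pa\Om$. In Theorem \ref{thm-stab} and its proof, $\Ga$ and $\om$ are the intersections of $\pa\Om$ and $\Om$ with an arbitrary open neighborhood of $\Ga_0$ in $\R^n$. The data are measured by
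\begin{align*}
D_\Ga(u)&:=\|u\|_{L^2(0,T;H^{3/2}(\Ga))}+\|\pa_tu\|_{H^1(\Ga\times(0,T))}+\|\pa_\nu u\|_{H^1(0,T;L^2(\Ga))},\\
D_\om(u)&:=\|\pa_tu\|_{H^1(\om\times(0,T))}+\|\pa_t^2u(\cdot,0)\|_{L^2(\om)}.
\end{align*}
For an $H^2$ solution of \eqref{eq-u} we have $\pa_t^2u\in C([0,T];H^{-1}(\Om))$ and $\pa_t^2u(\cdot,0)=fR(\cdot,0)$, so the last term makes sense. Let $\cU$ be the set of $u\in H^2(Q)$ such that
\[
u=\pa_tu=0\mbox{ at }t=0,\quad Pu\in H^1(0,T;L^2(\Om)),\quad u=0\mbox{ on }(\pa\Om\setminus\Ga_0)\times(0,T),
\]
and $D_\Ga(u)<\infty$. The following facts are proved by standard methods in Appendix \ref{app-fwd}.

\begin{lem}\label{lem-fwd}
{\rm(a)} Let $u\in\cU$, $F:=Pu$ and $v:=\pa_tu$. Then $\pa_tv(\cdot,0)=F(\cdot,0)$ and
\begin{gather}
|Lv|\le|\pa_tF|+C\left(|\nb^2u|+|\nb u|+|u|+|\nb v|+|v|\right),\label{eq-Lv}\\
\|u\|_{H^2(Q)}\le C\|F\|_{H^1(0,T;L^2(\Om))}+CD_\Ga(u).\label{eq-energy}
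\end{gather}
For each $T'<T$ there are $v_\ve\in H^2(\Om\times(0,T'))$, vanishing at $t=0$ and on $(\pa\Om\setminus\Ga_0)\times(0,T')$ and supported within distance $\ve$ of $\supp u$, such that, as $\ve\to0$,
\[
v_\ve\to v\mbox{ in }C([0,T'];H^1(\Om))\cap C^1([0,T'];L^2(\Om)),\qquad Lv_\ve\to Lv\mbox{ in }L^2,
\]
and $(v_\ve,\pa_\nu v_\ve)\to(v,\pa_t\pa_\nu u)$ in $H^1\times L^2$ on $\Ga\times(0,T')$.

{\rm(b)} For $F\in H^1(0,T;L^2(\Om))$, the equation $Pu=F$ has a unique solution $u\in H^2(Q)$ with zero initial and Dirichlet data. It belongs to $C([0,T];H^2(\Om))$, and
\[
\|u\|_{H^2(Q)}+\|\pa_t\pa_\nu u\|_{L^2(\pa\Om\times(0,T))}\le C\|F\|_{H^1(0,T;L^2(\Om))}.
\]
\end{lem}

Given $\psi\in C^2(\ov Q)$, put
\[
K:=\{\psi\ge0\},\quad\Om_\delta:=\{x\in\Om;\ \psi(x,0)>\delta\},\quad\Sigma_-:=K\cap\big((\pa\Om\setminus\Ga_0)\times[0,T]\big).
\]
Our hypotheses on the weight are the following.
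\begin{itemize}
\item[(H1)] $\pa_t\psi(\cdot,0)=0$, $\pa_t\psi\le-\beta t$ for some $\beta>0$, and $\psi(\cdot,T)<0$ on $\ov\Om$.
\item[(H2)] (Pseudoconvexity.) On $K$ we have $\nb_{x,t}\psi\ne0$, and $H_p^2\psi>0$ whenever $p=H_p\psi=0$ and $\zeta\ne0$.
\item[(H3)] $a\nb\psi\cdot\nu\le0$ on $\Sigma_-$.
\end{itemize}

\begin{thm}\label{thm-stab}
Assume \eqref{eq-reg} and {\rm(H1)--(H3)}. Let $f\in L^2(\Om)$ and $u\in H^2(Q)$ satisfy \eqref{eq-u}. Put $D:=D_\Ga(u)$ in Case {\rm(I)} and $D:=D_\om(u)$ in Case {\rm(II)}. The following hold with $C>0$ and $\theta\in(0,1)$ independent of $f$ and $u$.

{\rm(a)} If $u=0$ on $\Sigma_-$, then for each fixed $\delta>0$
\[
\|f\|_{L^2(\Om_\delta)}\le CM^{1-\theta}D^\theta,\qquad M:=\|f\|_{L^2(\Om)}+\|\pa_tu\|_{H^1(Q)}.
\]

{\rm(b)} If $\psi(\cdot,0)>0$ on $\ov\Om$ and $u=0$ on $(\pa\Om\setminus\Ga_0)\times(0,T)$, then $\|f\|_{L^2(\Om)}\le CD$.

{\rm(c)} If $\psi(\cdot,0)>0$ on $\ov\Om$, then for every $f\in L^2(\Om)$ the solution with $u=0$ on $\pa\Om\times(0,T)$ satisfies
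\begin{gather*}
C^{-1}\|f\|_{L^2(\Om)}\le\|\pa_t\pa_\nu u\|_{L^2(\Ga\times(0,T))}\le C\|f\|_{L^2(\Om)},\\
C^{-1}\|f\|_{L^2(\Om)}\le\|\pa_t^2u\|_{L^2(\om\times(0,T))}\le C\|f\|_{L^2(\Om)}.
\end{gather*}
\end{thm}

Let us compare this with \cite[Theorem 2.3]{JLY}. There $\psi=d(x)-\beta t^2$ and $\Sigma_-=\emptyset$, so (H1) and (H3) hold and (a) requires no boundary condition. That paper also takes $d>0$ on $\ov\Om$, in which case (b) applies with $\Ga_0=\pa\Om$ and no a priori bound is needed. In place of (H2) it postulates a Carleman estimate. For smooth coefficients and weights, (H2) is the classical necessary and sufficient condition for that estimate \cite[Chapter 28]{H}. We need one time derivative of $a,b,c,R$ instead of two. On the other hand, we take $a$ of class $C^1$, whereas \cite{JLY} allows it to be Lipschitz in $x$.

As an example, let $\cA(t)=\gamma(t)^2\Delta$ with any positive $\gamma\in C^1[0,T]$. Take $x_0\notin\ov\Om$ and $\Ga_0=\{x\in\pa\Om;\ (x-x_0)\cdot\nu\ge0\}$. Then (c) holds whenever $\int_0^T\gamma>\max_{\ov\Om}|x-x_0|$. Indeed, rays are lines of unit speed in the variable $\int_0^t\gamma$, so $\psi=|x-x_0|^2-\beta_0(\int_0^t\gamma)^2$ is admissible for $\beta_0<1$ close to $1$.

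In (a) one cannot take $\theta=1$ in general. Let $n\ge2$, $\cA=\Delta$, $R=1$, $\Sigma_-=\emptyset$, and let $\R^n\setminus\ov\Ga$ be connected. Then $u=t^2f/2$ solves \eqref{eq-u} for harmonic $f$. By Runge's theorem, $f$ can be arbitrarily small near $\ov\Ga$ and close to $1$ on a fixed ball in $\Om_\delta$.

We turn to the necessity of (H2). In the next two theorems $n\ge2$, $\pa\Om$ is smooth, $a,b,c\in C^\infty(\ov\Om\times\R)$, and $a$ is positive definite. Write $\Om=\{\varrho>0\}$ with $\varrho\in C^\infty(\R^n)$ and $\nb\varrho\ne0$ on $\pa\Om$. For $x_0\in\pa\Om$ put
\[
S(x_0):=\{\zeta;\ |\zeta|=1,\ p=H_p\varrho=0\mbox{ at }(x_0,0;\zeta)\},\qquad\kappa(x_0):=\max_{\zeta\in S(x_0)}H_p^2\varrho(x_0,0;\zeta).
\]
Thus $\kappa(x_0)<0$ means that all rays tangent to the boundary at $(x_0,0)$ bend strictly out of $\Om$.

\begin{thm}\label{thm-loc}
{\rm(a)} Let $\kappa(x_0)<0$. For every $T>0$, every neighborhood $\Ga$ of $x_0$ in $\pa\Om$ and every $R$ as in \eqref{eq-reg}, there is a neighborhood $U$ of $x_0$ such that $\|f\|_{L^2(U\cap\Om)}\le CM^{1-\theta}D_\Ga(u)^\theta$ for all $H^2$ solutions of \eqref{eq-u}.

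{\rm(b)} Let $\kappa(x_0)>0$ and $I=[0,\infty)$. There are a neighborhood $\Ga$ of $x_0$ in $\pa\Om$ and real functions $f\in C^\infty(\ov\Om)$ and $R,u\in C^\infty(\ov\Om\times I)$ which satisfy \eqref{eq-u} in $\Om\times I$, such that
\[
R(\cdot,0)=1,\qquad u=\pa_\nu u=0\mbox{ on }\Ga\times I,\qquad x_0\in\supp f.
\]
One can take $I=\R$ if $H_p^2\varrho>0$ at a pair of points $(\xi,\pm\tau)\in S(x_0)$.
\end{thm}

The variable $\tau$ enters $H_p^2\varrho$ only through the term $-4\tau(\pa_ta)\xi\cdot\nb\varrho$. Hence $I=\R$ is allowed in (b) when $\pa_ta(x_0,0)=0$. This term also shows that time dependence alone can destroy local uniqueness from data at positive times, even if $\Om$ is a ball and $a(\cdot,0)$ is the identity.

\begin{thm}\label{thm-glob}
{\rm(a)} Let $\emptyset\ne\om=\{y<0\}\Subset\Om$, where $y\in C^\infty(\R^n)$ has $0$ as a regular value, and suppose that
\begin{equation}\label{eq-conc}
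H_p^2y>0\quad\mbox{whenever }x\in\pa\om,\ t=0,\ \zeta\ne0,\ p=H_py=0.
\end{equation}
Then there are real functions $f\in C^\infty(\ov\Om)$ and $R,u\in C^\infty(\ov\Om\times\R)$ which satisfy \eqref{eq-u} in $\Om\times\R$, such that
\[
R(\cdot,0)=1,\qquad u=0\mbox{ on }(\ov\om\cup\pa\Om)\times\R,\qquad f\not\equiv0.
\]

{\rm(b)} Let $\cA=\Delta$, and let $\Om\subset\R^2$ be simply connected and non-convex, with analytic boundary. Then $\om$ in {\rm(a)} can be chosen to satisfy the geometric control condition: for some $T_0$, every generalized ray of length $T_0$ meets $\om$.
\end{thm}

For every operator, all sufficiently small balls about a given point satisfy \eqref{eq-conc}. For $\cA=\Delta$, so does any finite union of balls with disjoint closures. Restricting $u$ to $\Om\setminus\ov\om$ gives a counterexample for the Dirichlet problem in Case (I), with $\Ga=\pa\om$. In (b), the choice $R\equiv1$ gives $\|f\|_{L^2(\Om)}\le C\|\pa_t^2u\|_{L^2(\om\times(0,T))}$ for $T>T_0$, by the observability inequality of \cite{BLR} applied to $\pa_tu$. Our $R$ has the same initial value, yet uniqueness fails for every $T$.

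\section{Proof of Theorem \ref{thm-stab}}\label{sec-stab}

The key estimate is the following. Its proof is given in Appendix \ref{app-Car}.

\begin{lem}\label{lem-Car}
Assume {\rm(H1)--(H3)}. There are $\la,s_0,C>0$ such that, with $\vp:=\e^{\la\psi}$ and $F:=Pu$,
\begin{multline}\label{eq-Car}
\int_\Om|F(x,0)|^2\e^{2s\vp(x,0)}+\int_Q\left(|\nb^2u|^2+s|\nb_{x,t}\pa_tu|^2+s^3|\pa_tu|^2\right)\e^{2s\vp}\\
\le C\int_Q\left(|F|^2+|\pa_tF|^2\right)\e^{2s\vp}+C\e^{Cs}D_\Ga(u)^2
\end{multline}
for all $s\ge s_0$ and all $u\in\cU$ whose support in $\ov Q$ is contained in $\{\psi>0\}$.
\end{lem}

In \cite[Lemma 3.1]{JLY} the bound for $\nb^2u$ contains $s|F|^2$, and this factor $s$ is what forces a second differentiation. We remove it by using $u(\cdot,0)=0$.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
{\bf Step 1: part (a) in Case (I).} We treat the more general equation $Pu=fR+G$, with $D:=D_\Ga(u)+\|G\|_{H^1(0,T;L^2(\Om))}<\infty$. Take $\chi\in C^\infty(\ov Q)$ supported in $\{\psi>0\}$ and equal to $1$ near $\{\psi\ge\delta/2\}$. Then $\chi u\in\cU$ and
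\[
F:=P(\chi u)=\chi(fR+G)+[P,\chi]u.
\]
The commutator term vanishes at $t=0$, is supported in $\{\psi\le\delta/2\}$, and has norm at most $CM$ in $H^1(0,T;L^2(\Om))$. Moreover, (H1) gives $\psi(x,t)\le\delta/2$ for $x\notin\Om_{\delta/2}$, and $\vp(x,t)\le\vp(x,0)-c_0t^2$ for some $c_0>0$. Put
\[
\mu_1:=\e^{\la\delta/2},\quad\mu_2:=\e^{\la\delta},\quad k(t):=\|R(\cdot,t)\|_{L^\infty}+\|\pa_tR(\cdot,t)\|_{L^\infty},\quad N_s:=\int_{\Om_{\delta/2}}|f|^2\e^{2s\vp(x,0)}.
\]
Lemma \ref{lem-Car} and $|R(\cdot,0)|\ge r_0$ yield
\[
N_s\le CN_s\int_0^Tk(t)^2\e^{-2c_0st^2}\,dt+C\e^{2s\mu_1}M^2+C\e^{Cs}D^2.
\]
Since $k\in L^2(0,T)$, the first term on the right is absorbed for large $s$. Therefore
\[
\|f\|_{L^2(\Om_\delta)}^2\le C\e^{-2s(\mu_2-\mu_1)}M^2+C\e^{Cs}D^2.
\]
As $\|f\|_{L^2(\Om)}\le M$, this holds for all $s\ge0$ after enlarging $C$. If $0<D<M$, we choose $s$ to make the two terms equal and obtain (a). If $D=0$ we let $s\to\infty$, and if $D\ge M$ the assertion is trivial.

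{\bf Step 2: part (b) in Case (I).} We keep the term $G$. Now $u\in\cU$, so \eqref{eq-energy} gives $M\le C(\|f\|_{L^2(\Om)}+D)$. For small $\delta$ we have $\Om_\delta=\Om$, and Step 1 gives
\[
\|f\|_{L^2(\Om)}\le C(\|f\|_{L^2(\Om)}+D)^{1-\theta}D^\theta.
\]
Young's inequality implies (b).

{\bf Step 3: parts (a) and (b) in Case (II).} Write $\om=\Om\cap\mathcal N$, where $\mathcal N\supset\Ga_0$ is open. Take a smooth $\chi_1(x)$ which vanishes near $\Ga_0$ and equals $1$ outside a compact subset of $\mathcal N$. Then $\chi_1u$ has zero Cauchy data near $\Ga_0$, and
\[
P(\chi_1u)=\chi_1fR+G,\qquad G:=-[\cA(t),\chi_1]u,\qquad\|G\|_{H^1(0,T;L^2(\Om))}\le CD_\om(u).
\]
Steps 1 and 2 estimate $\chi_1f$. The rest of $f$ is controlled by $\|f\|_{L^2(\om)}\le\min\{M,r_0^{-1}D_\om(u)\}$.

{\bf Step 4: part (c).} The upper bounds follow from Lemma \ref{lem-fwd}(b). Since $\pa_\nu u(\cdot,0)=0$, we have $D_\Ga(u)\le C\|\pa_t\pa_\nu u\|_{L^2(\Ga\times(0,T))}$, and (b) gives the first lower bound.

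For the second, write $\|\cdot\|$ for $L^2$ norms and put $D_0:=\|\pa_t^2u\|_{L^2(\om\times(0,T))}\le C\|f\|$. Choose $T'<T$ with $\psi(\cdot,T')<0$ and an open set $\mathcal N'$ with $\Ga_0\subset\mathcal N'\Subset\mathcal N$. Let $\chi_2$ be smooth, compactly supported in $\mathcal N\times[0,T)$ and equal to $1$ on $\mathcal N'\times[0,T']$. For $z:=\chi_2\pa_tu$ we have
\[
\|z\|+\|\pa_tz\|\le CD_0,\qquad\|Lz\|\le C\|f\|.
\]
We multiply $Lz$ by $z$ and by $\pa_tz$ and integrate by parts, as Lemma \ref{lem-fwd}(a) permits. This gives
\[
\|\nb z\|^2\le C(\|\pa_tz\|^2+\|Lz\|\|z\|),\qquad\|\pa_tz(\cdot,0)\|^2\le C(\|\nb z\|^2+\|Lz\|\|\pa_tz\|).
\]
Both quantities are thus at most $CD_0\|f\|$. Part (b), applied with $\Om\cap\mathcal N'$ and $T'$, yields $\|f\|^2\le CD_0\|f\|$.
\end{proof}

\section{Proofs of Theorems \ref{thm-loc} and \ref{thm-glob}}\label{sec-non}

Theorem \ref{thm-loc}(a) follows from Theorem \ref{thm-stab}(a) with
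\[
\psi=-\varrho(x)+\ve(r^2-|x-x_0|^2-t^2),\qquad\Ga_0=\{x\in\pa\Om;\ |x-x_0|\le r\},\qquad0<\delta<\ve r^2.
\]
Indeed, $K\subset\{|x-x_0|^2+t^2\le r^2\}$, so $\Sigma_-=\emptyset$, and (H1) holds for $r<T$. Since $\kappa(x_0)<0$, compactness of the unit sphere gives (H2) for small $\ve$ and $r$.

The two counterexamples have a common construction. We place oscillating sources in disjoint layers $y\approx1/k$ which accumulate at a surface $\{y=0\}$. The wave generated by each layer is cut off inside other layers, and the resulting errors are put into $R$. For this to be possible, each source must be positive on a wall that separates the two sides of its layer, although it consists only of rapid, nearly tangential oscillations. Formula \eqref{eq-fk} achieves both.

\subsection{Geometric setting}

We extend the coefficients smoothly to $\R^n\times\R$, with $a$ positive definite and $\cA=\Delta$ for large $|x|$. We shall choose $y\in C^\infty(\R^n)$, a time interval $I$, and finitely many real smooth phases $\phi_j$ and cut-off functions $\rho_j\in C_0^\infty(\R^n)$. With $Z:=\{x\in\ov\Om;\ y=0\}$, they will satisfy $\sum_j\rho_j^2=1$ near $Z$ and
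\begin{equation}\label{eq-phase}
\nb y\ne0,\quad\nb\phi_j\ne0,\quad a(\cdot,0)\nb y\cdot\nb\phi_j=0\qquad\mbox{near }\supp\rho_j.
\end{equation}

{\it For Theorem \ref{thm-glob}} we take the given $y$ and $I=\R$. Since $n\ge2$, straightening the vector field $a(\cdot,0)\nb y$ gives a phase as in \eqref{eq-phase} near each point of $Z=\pa\om$. We take a finite cover and subordinate functions $\rho_j$, supported so close to $Z$ that the inequality in \eqref{eq-conc} persists on their supports. Multiplying the phases by constants, we arrange that $|\nb\phi_i|<|\nb\phi_j|$ on $\supp\rho_i\cap\supp\rho_j$ for $i<j$.

{\it For Theorem \ref{thm-loc}(b)} we pick $(\xi_0,\tau_0)\in S(x_0)$ with $H_p^2\varrho>0$. Since $H_p^2\varrho$ is even in $\zeta$, we may assume $\tau_0>0$. Put $y:=\varrho+\varrho_1$, where $\varrho_1\ge0$ is smooth and vanishes exactly on $\{|x-x_0|\le r\}$. Then $Z=\{x\in\pa\Om;\ |x-x_0|\le r\}$, and $y$ agrees with $\varrho$ to infinite order on $Z$. We use a single phase $\phi_1$, which solves $a(\cdot,0)\nb y\cdot\nb\phi_1=0$ near $Z$ with $\phi_1=x\cdot\xi_0$ on $\pa\Om$. On $Z$ we have $\nb\phi_1=\xi_0+O(r)$. Write $|\xi|_a:=(a\xi\cdot\xi)^{1/2}$. For small $r$, and for $\rho_1$ supported close enough to $Z$,
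\begin{equation}\label{eq-plus}
H_p^2y\big(x,0;\nb\phi_1,|\nb\phi_1|_a\big)>0\quad\mbox{on }\supp\rho_1.
\end{equation}
If also $H_p^2\varrho>0$ at $(\xi_0,-\tau_0)$, we arrange \eqref{eq-plus} for both signs of the last argument and take $I=\R$. Otherwise $I=[0,\infty)$.

In all cases, the sets $\{x\in\ov\Om;\ 0\le y\le\ve\}$ shrink to $Z$ as $\ve\to0$.

\subsection{Waves generated by one layer}

For functions $w_k$ on sets $E_k\times I$, let $\|w_k\|_N$ be the supremum of the derivatives of order at most $N$ over $x\in E_k$, $t\in I$, $|t|\le N$. We call $(w_k)$ \emph{temperate} if for every $N$ there is $C$ with $\|w_k\|_N=O(2^{Ck})$. We call it \emph{negligible} if $\|w_k\|_N=O(2^{-Ck})$ for all $N$ and $C$.

Let $\eta_k:=0$ if $I=\R$. Otherwise let $\eta_k:=\ell/k$, where $\ell>0$ will be fixed below. Put
\[
z_k:=k^3\Big(y-\frac1k\Big),\qquad h_k:=\sqrt2\sum_j\rho_j\cos\big(2^k(\phi_j+\eta_ky)\big),
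\]
and fix $\Lambda\ge1$ with $\sqrt2\sum_j|\rho_j|\le\Lambda$. Take $\vartheta\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and define on $\ov\Om$
\begin{equation}\label{eq-fk}
f_k:=\vartheta\Big(\frac{z_k}{2\Lambda+2}\Big)\big\{1+h_k(z_k-h_k)\big\},\qquad W_k:=\Big\{x\in\ov\Om;\ |z_k-h_k|<\frac1{2\Lambda}\Big\}.
\end{equation}
The sequences $h_k$ and $f_k$ are temperate. The support of $f_k$ lies in the layer $\{|y-1/k|\le(2\Lambda+2)k^{-3}\}$, and these layers are disjoint for large $k$. Since $|h_k|\le\Lambda$,
\begin{equation}\label{eq-wall}
f_k\ge\tfrac12\quad\mbox{on }W_k.
\end{equation}

\begin{lem}\label{lem-layer}
For a suitable $\ell$, there are an integer $m\ge1$ and a temperate sequence of real functions $u_k\in C^\infty(\ov\Om\times I)$, defined for large $k$, such that $u_k=\pa_tu_k=0$ at $t=0$ and
\begin{itemize}
\item[\rm(i)] $Pu_k=f_k$ where $y\le k^{-1}+2k^{-2}$;
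\item[\rm(ii)] $(u_k)$ is negligible on the sets $\{y\le k^{-1}-(m-1)k^{-2}\}$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf Step 1: phases.} For large $k$ we have $\sum_j\rho_j^2=1$ on the part of the $k$th layer in $\ov\Om$. There the expression in braces in \eqref{eq-fk} equals $z_kh_k-(h_k^2-\sum_j\rho_j^2)$, and the non-oscillating part of $h_k^2$ cancels. Hence $f_k$ is the restriction to $\ov\Om$ of a fixed finite number of terms $\alpha\cos(2^k\Phi)$, where $\Phi$ is one of
\[
\phi_j+\eta_ky,\qquad2(\phi_j+\eta_ky),\qquad\phi_i\pm\phi_j\quad(i<j).
\]
The last type occurs only when $\eta_k=0$. Each $\alpha$ is supported in the layer and in the supports of the corresponding cut-off functions. Its derivatives grow at most polynomially in $k$, and $|\nb\Phi|$ is bounded below on its support. It suffices to treat one term.

Let $\Phi^0(x,t):=\Phi(x)$, and let $\Phi^\pm$ solve
\[
\pa_t\Phi^\pm=\pm|\nb\Phi^\pm|_a,\qquad\Phi^\pm(\cdot,0)=\Phi.
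\]
These solutions exist for $|t|\le t_0$ near the rays $x^\pm(t)$ issuing from $\supp\alpha$. They depend smoothly on the small parameter $\eta_k$, so $t_0>0$ and the bounds on their derivatives are independent of $k$. The rays satisfy $\dot x^\pm=\mp a\nb\Phi^\pm/|\nb\Phi^\pm|_a$.

{\bf Step 2: rays.} Put $Y^\pm(t):=y(x^\pm(t))$, so that $Y^\pm(0)=k^{-1}+O(k^{-3})$. We claim that there are $C_1\ge1$ and $t_k^\pm\in[k^{-2},t_0]$, independent of the ray, such that for $t\in I$
\begin{equation}\label{eq-rays}
\begin{aligned}
Y^\pm(t)&\ge k^{-1}-C_1k^{-2}&&\mbox{if }|t|\le t_k^\pm,\\
Y^\pm(t)&\ge k^{-1}+3k^{-2}&&\mbox{if }t_k^\pm/2\le|t|\le t_k^\pm.
\end{aligned}
\end{equation}
When $\eta_k=0$, \eqref{eq-phase} gives $\dot Y^\pm(0)=0$. Since $H_pt=-2\tau$, it follows that $\ddot Y^\pm(0)=H_p^2y/(4\tau^2)$, evaluated at $\zeta=(\nb\Phi,\pm|\nb\Phi|_a)$. If $I=\R$, this is uniformly positive for both signs. After decreasing $t_0$ we have $Y^\pm(t)\ge Y^\pm(0)+c_1t^2$ with $c_1>0$, and \eqref{eq-rays} holds with $t_k^\pm=t_0$.

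If $I=[0,\infty)$, then $\dot Y^\pm(0)=\mp\eta_k|\nb y|_a^2/|\nb(\phi_1+\eta_ky)|_a$. By \eqref{eq-plus} and continuity, after decreasing $t_0$ there are $c_1,C_2>0$, independent of $\ell$, such that for large $k$ and $0\le t\le t_0$
\[
Y^+(t)\ge Y^+(0)-C_2\eta_kt+c_1t^2,\qquad Y^-(t)\ge Y^-(0)+2c_1\eta_kt-C_2t^2.
\]
Take $t_k^-:=c_1\eta_k/C_2$. On $[0,t_k^-]$ we have $Y^-(t)\ge Y^-(0)+c_1\eta_kt$. This gives \eqref{eq-rays} for $Y^-$ once we fix $\ell$ with $c_1^2\ell^2\ge8C_2$. Next, $Y^+(t)\ge Y^+(0)-C_2^2\ell^2/(4c_1k^2)$ on $[0,t_0]$, and $Y^+\ge c_1t_0^2/8$ on $[t_0/2,t_0]$ for large $k$. This gives \eqref{eq-rays} for $Y^+$ with $t_k^+=t_0$.

{\bf Step 3: amplitudes.} For $\iota\in\{0,+,-\}$ and any smooth $A$,
\[
P(\e^{\ri2^k\Phi^\iota}A)=\e^{\ri2^k\Phi^\iota}\left(4^kp(\nb_{x,t}\Phi^\iota)A+\ri2^kT_\iota A+PA\right),
\]
where $T_\iota$ is the sum of $2\pa_t\Phi^\iota\pa_t-2a\nb\Phi^\iota\cdot\nb$ and a smooth function. Put $\alpha_j^\iota=0$ for $j<0$. For $j\ge0$ define recursively
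\[
|\nb\Phi|_a^2\,\alpha_j^0+\ri T_0\alpha_{j-1}^0+P\alpha_{j-2}^0=\delta_{j0}\,\alpha,\qquad\ri T_\pm\alpha_j^\pm+P\alpha_{j-1}^\pm=0.
\]
The first equation is algebraic. It defines $\alpha_j^0$ for all $t$, with $x$-support in $\supp\alpha$. The second is a transport equation along the rays, whose initial values we determine by
\[
\sum_\iota\alpha_j^\iota=0,\qquad\ri|\nb\Phi|_a(\alpha_j^+-\alpha_j^-)+\sum_\iota\pa_t\alpha_{j-1}^\iota=0\qquad\mbox{at }t=0.
\]
Thus $\alpha_j^\pm$ is supported on the rays issuing from $\supp\alpha$. For fixed $j$ and $N$, the norm $\|\alpha_j^\iota\|_N$ grows at most polynomially in $k$, where $|t|\le t_0$ if $\iota=\pm$. Choose $J_k\to\infty$ so slowly that $\|\alpha_j^\iota\|_N\le2^{k/2}$ for $j,N\le J_k$, and set
\[
U_k^\iota:=\e^{\ri2^k\Phi^\iota}\sum_{j=0}^{J_k}2^{-k(j+2)}\alpha_j^\iota,\qquad U_k:=U_k^0+\sum_\pm\vartheta(t/t_k^\pm)U_k^\pm.
\]
Then $U_k$ is temperate, $U_k(\cdot,0)=0$, $\pa_tU_k(\cdot,0)$ is negligible, and
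\[
PU_k=\alpha\e^{\ri2^k\Phi}+G_k+\sum_\pm[\pa_t^2,\vartheta(t/t_k^\pm)]U_k^\pm
\]
with $G_k$ negligible. All $x$-supports lie in a fixed compact set. By \eqref{eq-rays}, for $t\in I$ the last sum vanishes where $y<k^{-1}+3k^{-2}$, and $U_k$ vanishes where $y<k^{-1}-C_1k^{-2}$.

Let $V_k$ solve $PV_k=G_k$ in $\R^n\times I$, with the same initial data as $U_k$. The energy estimates of all orders and Sobolev embedding show that $V_k$ is negligible. We obtain $u_k$ by summing $\operatorname{Re}(U_k-V_k)$ over the terms of Step 1. Any integer $m>C_1+1$ will do.
\end{proof}

\subsection{Gluing the layers}

\begin{proof}[Proof of Theorems \ref{thm-loc}(b) and \ref{thm-glob}(a)]
We first choose a function $w$ to be used away from $Z$. For Theorem \ref{thm-loc}(b), let $w:=t^2/2$. For Theorem \ref{thm-glob}(a), let $w:=\frac12t^2\varrho\,\e^{\varrho\gamma}$, where $\gamma(x,t)$ is smooth and equals $-\cA(t)\varrho/(2|\nb\varrho|_a^2)$ near $\pa\Om$. In this second case $w=Pw=0$ on $\pa\Om\times\R$. In both cases $w$ has zero initial data, $w_0:=Pw(\cdot,0)$ is positive in $\Om$, and $Pw/w_0$ is smooth on $\ov\Om\times\R$. Indeed, $w_0=1$ in the first case and $w_0=\varrho\,\e^{\varrho\gamma(\cdot,0)}$ in the second.

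Take $\chi\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,-\frac1{3\Lambda}]$ and to $1$ on $[\frac1{3\Lambda},\infty)$. Put $\chi_j:=\chi(z_j-h_j)$. This sequence is temperate, and $\supp\nb\chi_j$ is a compact subset of $W_j$. Outside the $j$th layer, $\chi_j=0$ where $y<1/j$ and $\chi_j=1$ where $y>1/j$. Fix a large $k_0$ and set
\[
\pi_{k_0}:=\chi_{k_0+m}-\chi_{k_0},\qquad\pi_k:=\chi_{k+m}-\chi_{k-1}\quad(k>k_0).
\]
We have $y=k^{-1}+k^{-2}+O(k^{-3})$ on $W_{k-1}$ and $y=k^{-1}-mk^{-2}+O(k^{-3})$ on $W_{k+m}$. Lemma \ref{lem-layer} therefore shows that $\pi_kPu_k=\pi_kf_k$, which equals $f_k$ for $k>k_0$, and that
\[
e_j:=[\cA(t),\chi_j]u_{j-m}\qquad(j\ge k_0+m)
\]
is negligible. Put $e_j:=0$ for $j<k_0+m$.

Choose nondecreasing positive integers $N_j\to\infty$ so slowly that $\|e_j\|_{N_j}\le2^{-jN_j}$ for large $j$. Define
\[
\ve_j:=2^{-jN_j/(2m)},\qquad A_k:=\prod_{j=k_0}^k\ve_j.
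\]
Since $\ve_j$ decreases, $A_{j-m}/A_j\le\ve_j^{-m}=2^{jN_j/2}$. Consequently
\begin{equation}\label{eq-negl}
A_j,\qquad A_{j+1}/A_j,\qquad(A_{j-m}/A_j)\,e_j\qquad\mbox{are negligible.}
\end{equation}
Now put
\[
u:=\chi_{k_0}w+\sum_{k\ge k_0}A_k\pi_ku_k,\qquad f:=\chi_{k_0}w_0+\sum_{k\ge k_0}A_k\pi_kf_k.
\]
Both series converge in $C^\infty$. Every term vanishes near $\{y\le0\}$, so $u$ and all its derivatives vanish there. Moreover, $u$ has zero initial data and $Pu(\cdot,0)=f$. In Theorem \ref{thm-glob}, $u=w$ near $\pa\Om$, so the Dirichlet condition holds.

It remains to divide $Pu-f$ by $f$. This difference vanishes outside the disjoint sets $\supp\chi_{k_0}$ and $\supp\nb\chi_j$, $j>k_0$. Near $\supp\chi_{k_0}$,
\[
f=\chi_{k_0}w_0+A_{k_0}(1-\chi_{k_0})f_{k_0}.
\]
By \eqref{eq-wall}, this is positive on $\supp\chi_{k_0}$, except on $\pa\Om$ in the case of Theorem \ref{thm-glob}. Near that boundary, $Pu/f=Pw/w_0$ is smooth. So $(Pu-f)/f$ on $\supp\chi_{k_0}$, extended by zero, is a smooth function $R_{k_0}$. On $W_j$ with $j>k_0$ we have $f=A_jf_j$ and
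\[
R_j:=\frac{Pu-f}f=\frac1{f_j}\left(\frac{A_{j+1}}{A_j}[\cA(t),\chi_j]u_{j+1}-\frac{A_{j-m}}{A_j}e_j\right),
\]
where the last term is omitted if $j<k_0+m$. This function extends smoothly by zero. By \eqref{eq-wall}, $1/f_j$ is temperate on $W_j$, so \eqref{eq-negl} shows that $(R_j)$ is negligible. Hence
\[
R:=1+\sum_{j\ge k_0}R_j\in C^\infty(\ov\Om\times I),\qquad Pu=fR,\qquad R(\cdot,0)=1.
\]

Finally, consider any short path in $\ov\Om$ from a point of $Z$ into $\{y>0\}$. For large $j$, the function $z_j-h_j$ changes sign along it. So the path meets $W_j$, where $f>0$. Thus $Z\subset\supp f$. In Theorem \ref{thm-loc}(b) we take $\Ga=\{x\in\pa\Om;\ |x-x_0|<r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-glob}(b)]
We use standard properties of generalized rays \cite[Section 24.3]{H}. They are straight in $\Om$. A ray that stays in $\pa\Om$ glides along it at unit speed, and it cannot do so through an arc of negative curvature. The rays of a given length form a compact family under uniform convergence.

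Since $\Om$ is not convex, $\pa\Om$ contains an arc of negative curvature. Fix $T_1$ larger than the length of $\pa\Om$. Then every ray of length $T_1$ enters $\Om$. By compactness, there is $d>0$ such that every such ray reaches distance $2d$ from $\pa\Om$. Hence every ray of length $T_0:=T_1+d$ contains a segment of length $d$ at distance at least $d$ from $\pa\Om$.

Consider the open discs of radius $0.45\ve$ centered at the points of a triangular lattice of side $\ve$. Their closures are disjoint. A line parallel to a lattice vector passes within $\sqrt3\,\ve/4<0.45\ve$ of a lattice point, and any other line is dense modulo the lattice. So every line meets a disc. By compactness and scaling, every segment of length $C\ve$ meets a disc, where $C$ is an absolute constant. Take $\ve$ with $(C+1)\ve<d$, and let $\om$ be the union of those discs whose closures lie in $\Om$. Then $\om$ satisfies \eqref{eq-conc} and meets every ray of length $T_0$.
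\end{proof}

\section{Concluding Remarks}\label{sec-con}

Under pseudoconvexity, time dependence of the principal part costs no derivatives in Problem \ref{prob}, and observation at negative times is unnecessary. Without pseudoconvexity, neither infinite observation time nor geometric control guarantees uniqueness.

We have not decided the borderline case $\kappa(x_0)=0$. For data on $(-T,T)$, we have also left open the case where $\kappa(x_0)>0$ but no pair $(\xi,\pm\tau)$ as in Theorem \ref{thm-loc}(b) exists. Finally, the factor $R$ in our examples is not required to solve a wave equation. The examples therefore do not settle the corresponding uniqueness question for an unknown potential.

\appendix
\section{Proof of Lemma \ref{lem-Car}}\label{app-Car}

Steps 1 and 2 are the classical computation of a Carleman estimate with a second large parameter (cf.\ \cite{BY,H}). We include it because we need the boundary terms and the extra term $\la q^2$. Step 3 is a variant of Klibanov's weighted Volterra inequality \cite[Lemma 3.1]{K}. The use of elliptic regularity in Step 4 follows \cite{JLY}.

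Write $\pa=\nb_{x,t}$, let $\dv$ act in $(x,t)$ on space-time fields, and sum over repeated indices. Put
\[
g:=\operatorname{diag}(a,-1),\quad X:=g\,\pa\psi,\quad q:=p(\pa\psi),\quad\si:=s\la\vp,\quad v:=\pa_tu.
\]
Then $L=\dv(g\,\pa\,\cdot)$, $\pa\si=\la\si\pa\psi$, and $\si\ge s\la$ on $K$. We also regard $X$ as the derivation $X\cdot\pa$. We always take $\la$ large and then $s\ge s_0(\la)\ge1$. The constants $C,c_0,c_1$ are independent of both $s$ and $\la$. By $\mathcal B$ we denote quantities bounded by $C_\la\e^{C_\la s}D_\Ga(u)^2$.

{\bf Step 1: a pointwise inequality.} We have $H_p\psi=2X\cdot\zeta$ and
\[
B(\zeta):=\tfrac12H_p^2\psi=2g^{jk}(\pa_kX^l)\zeta_j\zeta_l-(Xg^{jk})\zeta_j\zeta_k,\qquad B(\pa\psi)=Xq.
\]
By (H2) and compactness, there is $\la_0$ such that $B(\zeta)+2\la_0(X\cdot\zeta)^2>0$ on $K$ whenever $p(\zeta)=0$ and $\zeta\ne0$. Finsler's lemma states that a quadratic form which is positive on the nonzero null vectors of another becomes positive definite after adding a suitable multiple of the latter. With a partition of unity we obtain a continuous function $\mu$ such that
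\begin{equation}\label{eq-Fin}
B(\zeta)+2\la_0(X\cdot\zeta)^2+\mu p(\zeta)\ge c_0|\zeta|^2\quad\mbox{on }K\times\R^{n+1}.
\end{equation}
After a uniformly small change of $\mu$, we may assume that $\mu_0:=\mu+\dv X$ is smooth. Taking $\zeta=\pa\psi\ne0$ in \eqref{eq-Fin}, we get for large $\la$
\begin{equation}\label{eq-zero}
2\la q^2+Xq-\mu q\ge c_0|\pa\psi|^2+2(\la-\la_0)q^2-2\mu q\ge c_1(1+\la q^2)\quad\mbox{on }K.
\end{equation}

{\bf Step 2: the estimate for $v$.} We show that
\begin{equation}\label{eq-I}
\int_\Om|F(x,0)|^2\e^{2s\vp(x,0)}+\mathcal I\le C\int_Q|Lv|^2\e^{2s\vp}+\mathcal B,
\end{equation}
where
\[
\mathcal I:=\int_Q\left(\si|\pa v|^2+\si^3(1+\la q^2)v^2\right)\e^{2s\vp}.
\]
By Lemma \ref{lem-fwd}(a) we may compute as if $v\in H^2(Q)$. For $w:=\e^{s\vp}v$ and $\varkappa:=\si(\la q+\mu_0)$, put
\[
L_1w:=Lw+\si^2qw,\qquad L_2w:=-2\si Xw-\varkappa w.
\]
Then $L_1w+L_2w=\e^{s\vp}Lv-\si\mu w$. Let $N$ be the outward normal to $Q$. For any $C^1$ field $Y$, integration by parts gives
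\begin{multline}\label{eq-mult}
-2\int_QLw\,Yw=\int_Q\left\{2g^{jk}(\pa_kY^l)\pa_jw\,\pa_lw-(Yg^{jk})\pa_jw\,\pa_kw-(\dv Y)p(\pa w)\right\}\\
+\int_{\pa Q}\left\{(Y\cdot N)p(\pa w)-2(g\,\pa w\cdot N)Yw\right\}.
\end{multline}
We use this with $Y=\si X$. Writing $\simeq$ for equality up to boundary integrals, we find
\begin{align*}
-2\int_QLw\,\si Xw&\simeq\int_Q\si\left\{B(\pa w)+2\la(Xw)^2-(\la q+\dv X)p(\pa w)\right\},\\
-\int_QLw\,\varkappa w&\simeq\int_Q\left\{\si(\la q+\mu_0)p(\pa w)+w\,g\,\pa\varkappa\cdot\pa w\right\},\\
\int_Q\si^2qw\,L_2w&\simeq\int_Q\si^3(2\la q^2+Xq-\mu q)w^2.
\end{align*}
The boundary integrands in the last two lines contain a factor $w$. Near $t=T$ the function $w$ vanishes. At $t=0$ we have $w=0$ and $\pa_t\psi=0$, so $X\cdot N=Xw=0$ and there is no contribution. On $(\pa\Om\setminus\Ga_0)\times(0,T)$ we have $w=0$, and the integrand is
\[
-\si(a\nb\psi\cdot\nu)(a\nu\cdot\nu)|\pa_\nu w|^2,
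\]
which is nonnegative by (H3). The integrals over $\Ga_0\times(0,T)$ are of type $\mathcal B$.

We add the three identities and use \eqref{eq-Fin}, \eqref{eq-zero}, $|\pa\varkappa|\le C\la^2\si$ and $2L_1w\,L_2w\le|L_1w+L_2w|^2$. The result is
\[
\int_Q\left(\si|\pa w|^2+\si^3(1+\la q^2)w^2\right)\le C\int_Q|Lv|^2\e^{2s\vp}+C\la^2\int_Q(|\pa w|^2+\si^2w^2)+\mathcal B.
\]
The middle term on the right is absorbed for $s\ge s_0(\la)$. Since $\e^{s\vp}|\pa v|\le|\pa w|+C\si|w|$, this bounds $\mathcal I$. Finally, we multiply $Lv$ by $\e^{2s\vp}\pa_tv$ and integrate by parts to get
\[
\int_\Om|\pa_tv(x,0)|^2\e^{2s\vp(x,0)}\le C\int_Q\left(|Lv|^2+\si|\pa v|^2\right)\e^{2s\vp}+\mathcal B.
\]
As $\pa_tv(\cdot,0)=F(\cdot,0)$, we obtain \eqref{eq-I}.

{\bf Step 3: a gain for $u$.} We claim that
\begin{equation}\label{eq-gain}
\int_Q\si^4u^2\e^{2s\vp}\le\frac C\la\,\mathcal I.
\end{equation}
Put $\Theta:=\si^3/(t+\si^{-1/2})$ and $r:=t\sqrt\si$. For fixed $t$, $\Theta$ increases with $\si$. By (H1), $\pa_t\si\le0$ and $-\pa_t(s\vp)\ge\beta\si t$. Hence
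\[
-\pa_t(\Theta\e^{2s\vp})\ge\si^4\left(\frac1{(1+r)^2}+\frac{2\beta r}{1+r}\right)\e^{2s\vp}\ge C^{-1}\si^4\e^{2s\vp}.
\]
We multiply by $u^2$ and integrate by parts in $t$, using $u=0$ at $t=0$ and $t=T$. This gives $\int_Q\si^4u^2\e^{2s\vp}\le C\int_Q\Theta|uv|\e^{2s\vp}$. By the Cauchy--Schwarz inequality,
\[
\int_Q\si^4u^2\e^{2s\vp}\le C\int_Q\frac{\Theta^2}{\si^4}v^2\e^{2s\vp}\le C\int_Q\frac{\si^3}{1+\si t^2}v^2\e^{2s\vp}.
\]
On $K\cap\{t=0\}$ we have $q=a\nb\psi\cdot\nb\psi>0$, by (H1) and (H2). So $q^2+t^2$ has a positive minimum on $K$, and there
\[
(1+\la q^2)(1+\si t^2)\ge\la(q^2+t^2)\ge\la/C.
\]
This proves \eqref{eq-gain}.

{\bf Step 4: second derivatives.} Put $E:=|\pa_tv|+|F|+|\nb u|+|u|$. The equation gives $|a_{ij}\pa_i\pa_ju|+|\dv(a\nb u)|\le CE$, where now $1\le i,j\le n$. Testing $\dv(a\nb u)$ against $\si^2u\e^{2s\vp}$ yields
\[
\int_Q\si^2|\nb u|^2\e^{2s\vp}\le C\int_Q(E^2+\si^4u^2)\e^{2s\vp}+\mathcal B.
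\]
For almost every $t$, we apply to $W=\e^{s\vp}u$ the elliptic estimate
\begin{equation}\label{eq-ell}
\|W\|_{H^2(\Om)}\le C\left(\|a_{ij}\pa_i\pa_jW\|_{L^2(\Om)}+\|W\|_{L^2(\Om)}+\|W\|_{H^{3/2}(\pa\Om)}\right).
\end{equation}
The trace of $u$ is supported in the compact subset $\Ga_0$ of $\Ga$, so the last term contributes $\mathcal B$. Also $|\nb^2W-\e^{s\vp}\nb^2u|\le C(\si|\nb u|+\si^2|u|)\e^{s\vp}$. After absorbing the terms $|\nb u|+|u|$ in $E$ and using \eqref{eq-gain}, we obtain
\begin{align*}
\mathcal J:=\int_Q\left(|\nb^2u|^2+\si^2|\nb u|^2+\si^4u^2\right)\e^{2s\vp}&\le C\int_Q\left(|F|^2+|\pa_tv|^2+\si^4u^2\right)\e^{2s\vp}+\mathcal B\\
&\le C\int_Q|F|^2\e^{2s\vp}+\frac C\la\,\mathcal I+\mathcal B.
\end{align*}
By \eqref{eq-Lv},
\[
\int_Q|Lv|^2\e^{2s\vp}\le C\int_Q|\pa_tF|^2\e^{2s\vp}+C\mathcal J+\frac C\la\,\mathcal I.
\]
We insert these two bounds in \eqref{eq-I} and fix $\la$ so large that $C\mathcal I/\la$ is absorbed. This bounds the left-hand side of \eqref{eq-I}, and then $\mathcal J$, by the right-hand side of \eqref{eq-Car}.\qed

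\section{Proof of Lemma \ref{lem-fwd}}\label{app-fwd}

Let $\cA'(t)$ be obtained by differentiating the coefficients of $\cA(t)$ in $t$.

(a) Extend $u$, $F$ and the coefficients evenly in $t$. Since $\pa_tu(\cdot,0)=0$, the extension of $u$ is in $H^2$. The extended coefficients are Lipschitz in $t$. Let $J_\ve$ be an even mollifier in $t$ and put $v_\ve:=\pa_tJ_\ve u$. This function is in $H^2$, is odd in $t$, and has the stated support and boundary properties. Also $v_\ve\to v$ in $H^1$. Friedrichs' commutator lemma gives
\[
Pv_\ve\to\pa_tF+\cA'(t)u\quad\mbox{in }L^2.
\]
Since $L+P$ is of first order in $x$ with bounded coefficients, this proves \eqref{eq-Lv} and the convergence of $Lv_\ve$.

The trace of $v$ on $\Ga\times(-T,T)$ is in $H^{1/2}$, and it is in $H^1$ on each side of $t=0$. It therefore has no jump and is in $H^1$. The even function $\pa_\nu u$ is in $H^1(-T,T;L^2(\Ga))$. Hence the Cauchy data converge as stated.

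For $z\in H^2$ we have the energy identity
\[
\frac d{dt}\int_\Om\left(|\pa_tz|^2+a\nb z\cdot\nb z\right)=\int_\Om\left((\pa_ta)\nb z\cdot\nb z-2Lz\,\pa_tz\right)+2\int_{\pa\Om}(a\nb z\cdot\nu)\pa_tz.
\]
For $z=v_\ve-v_{\ve'}$, it shows that the energy tends to zero in $W^{1,1}(0,T')$, hence uniformly. This gives the convergence in $C([0,T'];H^1)\cap C^1([0,T'];L^2)$. Since $\cA(t)u\to0$ in $H^{-1}(\Om)$ as $t\to0$, the equation gives $\pa_tv(\cdot,0)=F(\cdot,0)$.

The integrated energy identity now holds for $v$. We estimate $Lv$ by \eqref{eq-Lv}. By \eqref{eq-ell} and interpolation, for almost every $t$,
\[
\|u\|_{H^2(\Om)}\le C\left(\|\pa_tv\|_{L^2(\Om)}+\|F\|_{L^2(\Om)}+\|u\|_{L^2(\Om)}+\|u\|_{H^{3/2}(\Ga)}\right).
\]
Gronwall's inequality gives \eqref{eq-energy} on $(0,T')$, with a constant independent of $T'$.

(b) Fix $\kappa_0$ so large that $\kappa_0-\cA(t)$ is an isomorphism both from $H_0^1$ to $H^{-1}$ and from $H^2\cap H_0^1$ to $L^2$, uniformly in $t$. Consider the Dirichlet problem
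\[
Pv=\pa_tF+\cA'(t)U,\qquad v(\cdot,0)=0,\qquad\pa_tv(\cdot,0)=F(\cdot,0),
\]
where $U:=(\kappa_0-\cA(t))^{-1}h$ and $h:=F-\pa_tv+\kappa_0\int_0^tv$. The $L^2$ norm of $\cA'(t)U$ at time $t$ is controlled by $F$ and the energy of $v$ up to time $t$. The energy theory for $L$ \cite[Chapter 3, Section 8]{LM} and Picard iteration thus give a solution $v\in C([0,T];H_0^1)\cap C^1([0,T];L^2)$, with $U\in C([0,T];H^2)$.

By the equation, $\pa_th=(\kappa_0-\cA)v-\cA'U\in L^2(0,T;H^{-1})$. Taking difference quotients in $(\kappa_0-\cA)U=h$, we find $U\in H^1(0,T;H_0^1)$ and
\[
(\kappa_0-\cA)\pa_tU=\pa_th+\cA'U=(\kappa_0-\cA)v.
\]
Since $U(\cdot,0)=0$, it follows that $U=\int_0^tv$. So $u:=U$ is an $H^2$ solution of $Pu=F$. Uniqueness and the $H^2$ bound follow from (a) with $\Ga_0=\Ga=\emptyset$.

Finally, apply \eqref{eq-mult} to $v_\ve$ on $\Om\times(0,T')$, with $Y$ a $C^1$ extension of $(\nu,0)$. The lateral integrand is $-(a\nu\cdot\nu)|\pa_\nu v_\ve|^2$. All other terms are controlled by the energy of $v_\ve$ and by $\|Lv_\ve\|_{L^2}$. Letting $\ve\to0$ and then $T'\to T$ gives the bound for $\pa_t\pa_\nu u$.\qed

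\end{document}
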